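\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}

\newcommand{\re}{\mathbb{R}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Dt}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ideal}{\operatorname{Ideal}}
\newcommand{\QM}{\operatorname{QM}}
\newcommand{\st}{\mathrm{s.t.}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Always Tight Sparse Hierarchies]
{Always Tight Sparse Moment-SOS Hierarchies and a Complete Sparse Positivstellensatz}
\author{Claude}
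\date{Autonomous unpublished manuscript}

\begin{abstract}
The sparse Moment-SOS hierarchy need not be tight, even when the dense one is. We show that tightness can always be restored without giving up sparsity. Suppose the blocks have at most $w$ variables and satisfy the running intersection property. We give an explicit reformulation, with at most $4w+5$ variables per block, whose sparse hierarchy is tight whenever the blocks are archimedean and some minimizer is a KKT point. No genericity is required. We then prove a sparse Positivstellensatz that certifies every valid lower bound and every infeasible system, with at most $4w+2$ variables per block. It needs no compactness, attainment or constraint qualification, and its degree bound is independent of the coefficients. Auxiliary variables are unavoidable: there are problems with $w=2$ for which the dense hierarchy is tight, but every tight sparse hierarchy in the original variables has a block containing all variables except possibly one. We also answer two questions of Nie, Qu, Tang and Zhang.
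\end{abstract}

\maketitle

\section{Introduction}

Let $\Dt_1,\ldots,\Dt_m$ be sets covering $[n]\coloneqq\{1,\ldots,n\}$, and write $x_{\Dt}\coloneqq(x_j)_{j\in\Dt}$. Our subject is the problem
\begin{equation}\label{pop}
\left\{\begin{array}{cl}
\inf\limits_{x\in\re^n} & f(x)\coloneqq f_1(x_{\Dt_1})+\cdots+f_m(x_{\Dt_m})\\
\st & h_i(x_{\Dt_i})=0,\quad g_i(x_{\Dt_i})\ge0,\quad i\in[m],
\end{array}\right.
\end{equation}
where $f_i$ is a polynomial and $h_i,g_i$ are possibly empty tuples of polynomials. Its feasible set is $K$ and its optimal value is $f_{\min}\in[-\infty,+\infty]$. Put $w\coloneqq\max_i|\Dt_i|$. We assume throughout the \emph{running intersection property} (RIP): for each $i\ge2$, the set $\Dt_i\cap(\Dt_1\cup\cdots\cup\Dt_{i-1})$ lies in a single earlier block. A hierarchy of relaxations is \emph{tight} if its bounds equal $f_{\min}$ at some finite order.

For dense problems, tightness is well understood. Under the archimedean condition, Lasserre's hierarchy \cite{Las01} is tight for generic data \cite{Nie14}. It can fail for special data, but this is repaired by adding first order optimality conditions as constraints. This was done with gradient ideals by Nie, Demmel and Sturmfels \cite{NDS}, and then with KKT ideals \cite{DNP}, Jacobians \cite{Nie13}, Lagrange multiplier expressions \cite{Nie19} and Fritz John conditions \cite{Mai}. The resulting hierarchies are tight however degenerate the objective is.

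Large problems require the sparse hierarchy of \cite{Las06,WKKM}, whose matrices involve one block at a time. It converges asymptotically when every block is archimedean \cite{GNS,KM,Las06}. Nie, Qu, Tang and Zhang \cite{NQTZ} characterized its tightness by the existence of a suitable splitting of $f-f_{\min}$ among the blocks. They gave sufficient conditions based on convexity, second order conditions or finite constraint sets, and an example in which sparsity destroys tightness. Criteria for recognizing tightness from a computed solution appear in \cite{FF,NQTZ,Sun}.

The dense repair does not carry over, for two reasons. First, the stationarity equation of a shared variable couples all blocks containing it. Qu and Tang \cite{QT} removed this difficulty with auxiliary variables, and proved asymptotic convergence for their correlatively sparse Lagrange multiplier expression (CS-LME) relaxation. Second, the dense proofs split the critical set according to the values of $f$, and multiply certificates by polynomials in all variables. Sparse certificates do not allow this. The second obstacle is a real one, since the CS-LME relaxation can fail to be tight (Example~\ref{ex:t}).

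There is a similar gap for Positivstellens\"atze. The sparse theorems of \cite{GNS,KM,Las06} need compactness and strict positivity. The noncompact version of Mai, Magron and Lasserre \cite{MML} perturbs a nonnegative polynomial before representing it. To our knowledge, no complete sparse counterpart of the Krivine--Stengle theorem has been available.

\subsection*{Contributions}
\begin{itemize}
\item We construct a reformulation of \eqref{pop} with at most $4w+5$ variables per block. Its ordinary sparse hierarchy is tight whenever the original hierarchy converges asymptotically and one minimizer is a KKT point (Theorem~\ref{thm:main}). The minimizers may be degenerate and infinite in number. This is the sparse analogue of \cite[Theorem~3.3]{Nie19}. It covers, for instance, every sparse objective on a box.

\item We prove a complete sparse Positivstellensatz, with at most $4w+2$ variables per block and no hypothesis besides the RIP (Theorem~\ref{thm:psatz}). It yields sparse semidefinite programs that return $f_{\min}$ for \emph{every} problem \eqref{pop}, at an order independent of the coefficients.

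\item We show that enlarging the blocks cannot replace auxiliary variables. Tightness may force an essentially dense block, even for $w=2$ and box constraints (Theorem~\ref{thm:lower}).

\item We answer the first and third questions of \cite[Section~8]{NQTZ} negatively. Under the RIP, a finite feasible set does not make the Schm\"udgen type sparse hierarchy tight (Example~\ref{ex:finite}), and an empty one need not have a sparse certificate in the original variables (Example~\ref{ex:empty}). Theorem~\ref{thm:psatz} supplies a positive replacement for both statements.
\end{itemize}

The main idea is that a sparse relaxation can pass \emph{equations} from block to block at finite order, and so can perform elimination along the tree of blocks. The equations that are passed preserve the relation $ds=\nu^Tdx$ between a partial cost $s$ and its gradient $\nu$. At the root, this relation leaves only finitely many objective values.

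Section~\ref{sc:pre} sets up the tools. Sections~\ref{sc:kkt}, \ref{sc:psatz} and \ref{sc:lower} present the three main theorems, and Section~\ref{sc:ex} gives examples. The longer proofs are collected in Section~\ref{sc:proofs}. We end with open problems in Section~\ref{sc:con}.

\section{Preliminaries}\label{sc:pre}

\noindent{\bf Notation.}
The letter $\R$ denotes a real closed field, and $\partial_j\coloneqq\partial/\partial x_j$. For a tuple of variables $z$, the space $\R[z]_{d}$ consists of the polynomials of degree at most $d$. For tuples $h,g$ in $\R[z]$, the set $\Ideal_z[h]_{2k}$ consists of the sums $\sum_r\phi_rh_r$ with $\phi_r\in\R[z]$. The set $\QM_z[g]_{2k}$ consists of the sums $\sigma_0+\sum_r\sigma_rg_r$ with each $\sigma_r$ a sum of squares (SOS) in $\R[z]$. In both cases every summand has degree at most $2k$. We refer to \cite{BPR,BCR} for real closed fields and Tarski's transfer principle, and to \cite{Eis} for commutative algebra.

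\subsection{The tree of blocks}\label{ssc:tree}

Let $S_1\coloneqq\emptyset$ and $S_i\coloneqq\Dt_i\cap(\Dt_1\cup\cdots\cup\Dt_{i-1})$. For $i\ge2$, choose a parent $\pi(i)<i$ with $S_i\subseteq\Dt_{\pi(i)}$. This gives a tree with root $1$. Write $\ch(i)$ for the set of children of $i$, $T_i$ for the subtree rooted at $i$, and $\Dt_{T_i}\coloneqq\bigcup_{l\in T_i}\Dt_l$. The blocks containing an index $j$ form a subtree, whose top node is the unique $i$ with $j\in\Dt_i\setminus S_i$. Therefore
\begin{equation}\label{tree}
j\in\Dt_{T_i}\text{ lies in a block outside }T_i\quad\Longleftrightarrow\quad j\in S_i .
\end{equation}

A node can be replaced by a path of copies of the same block, among which its objective, children and constraints are distributed. This changes neither \eqref{pop} nor its sparse relaxations. We can thus arrange that each node has at most two children and at most one constraint, using at most $2m$ nodes plus one for each constraint. This normalization is used only when we count the variables in a block.

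We split gradients among the blocks as Qu and Tang do \cite{QT}. Introduce variables $\nu_i=(\nu_{i,j})_{j\in S_i}$, and put $\nu_{i,j}\coloneqq0$ for $j\notin S_i$. Given polynomials $F_i$ in $x_{\Dt_i}$, whose coefficients may involve other variables, let $F\coloneqq\sum_iF_i$, $F_{T_i}\coloneqq\sum_{l\in T_i}F_l$, and
\begin{equation}\label{eij}
e_{i,j}[F]\coloneqq\partial_jF_i+\sum_{l\in\ch(i)}\nu_{l,j}-\nu_{i,j}\qquad(j\in\Dt_i).
\end{equation}

\begin{lem}\label{lm:split}
For each $i$, the polynomials $e_{l,j}[F]$ with $l\in T_i$, $j\in\Dt_l$ generate the same ideal as
\[
\nu_{l,j}-\partial_jF_{T_l}\quad(l\in T_i,\ j\in S_l),\qquad
\partial_jF_{T_i}\quad(j\in\Dt_{T_i}\setminus S_i).
\]
In particular, all $e_{l,j}[F]$ vanish if and only if $\nabla_xF=0$ and $\nu_{l,j}=\partial_jF_{T_l}$ for all $l$ and $j\in S_l$.
\end{lem}
\begin{proof}
Use induction from the leaves. For $l\in\ch(i)$, property \eqref{tree} gives $\partial_jF_{T_l}=0$ when $j\in\Dt_i\setminus S_l$, and $\partial_jF_{T_l}=\partial_jF_{T_i}$ when $j\in\Dt_{T_l}\setminus S_l$. Modulo the generators belonging to the children, $e_{i,j}[F]$ therefore equals $\partial_jF_{T_i}-\nu_{i,j}$.
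\end{proof}

\subsection{Sparse relaxations and what they imply}

A \emph{sparse system} over $\R$ consists of blocks of variables $z_1,\ldots,z_m$, which may overlap, and constraints $\hat h_i=0$, $\hat g_i\ge0$ with entries in $\R[z_i]$. Define
\[
V_k\coloneqq\sum_i\R[z_i]_{2k},\qquad
C_k\coloneqq\sum_i\big(\Ideal_{z_i}[\hat h_i]_{2k}+\QM_{z_i}[\hat g_i]_{2k}\big),\qquad
C\coloneqq\bigcup_kC_k .
\]
Let $C_k^*$ be the cone of linear functionals on $V_k$ that are nonnegative on $C_k$. For $\R=\re$, the sparse SOS and moment relaxations of order $k$ for an objective $p\in V_k$ are the semidefinite programs
\begin{equation}\label{relax}
\sup\{\gamma: p-\gamma\in C_k\}\ \le\ \inf\{L(p):L\in C_k^*,\ L(1)=1\}.
\end{equation}
For problem \eqref{pop} itself, we denote the left side by $f_k^{spa}$. If $K\neq\emptyset$ and each block is \emph{archimedean}, that is, its own ideal plus quadratic module contains $\rho-\|x_{\Dt_i}\|^2$ for some $\rho$, then $f_k^{spa}\to f_{\min}$ \cite{GNS,KM,Las06}.

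Let $\cP$ be the set of polynomials $p$ such that, for some $k$, we have $p\in V_k$ and $L(p)\ge0$ for all $L\in C_k^*$. The same then holds for all larger $k$. Thus $\cP$ is a convex cone containing $C$. Put
\[
\cN\coloneqq\{p:-p^2\in\cP\},\qquad \cN_i\coloneqq\cN\cap\R[z_i].
\]
The set $\cN$ does not refer to a particular block. An element of $\cN_l$ that involves only variables of $z_i$ is therefore an element of $\cN_i$. The next lemma adapts familiar facts about moment matrices \cite{LLR} and ball constraints \cite{JH}.

\begin{lem}\label{lm:basic}
For every sparse system, the following hold.
\begin{enumerate}[(i)]
\item $\cN_i$ is a radical ideal of $\R[z_i]$. It contains the entries of $\hat h_i$ and is contained in $\cP$.
\item Let $v$ be a tuple of variables from one block, and let $\mathfrak a\subseteq\cN$ be an ideal of $\R[v]$ with $\dim_\R\R[v]/\mathfrak a<\infty$. If $p\in\R[v]$ is nonnegative at the zeros of $\mathfrak a$ with coordinates in $\R$, then $p\in\cP$.
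\item Suppose each $\hat g_i$ has an entry $\rho-\|z_i\|^2$ with $\rho>0$. If $p\in\cP$, then there is $k$ such that $p+\eta\in C_k$ for all $\eta>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $p\in\cN_i$ and $u\in\R[z_i]$. For large $k$ and $L\in C_k^*$, we have $L(p^2)=0$ and $L((u+\theta p)^2)\ge0$ for all $\theta\in\R$. Hence $L(up)=0$, and so $\pm up\in\cP$. This shows that $\cN_i\subseteq\cP$. It also shows that $-(up)^2$ and $-(p+p')^2$ lie in $\cP$ for $p'\in\cN_i$, so $\cN_i$ is an ideal. If $u^2\in\cN_i$, then $-u^2\in\cN_i\subseteq\cP$, so $u\in\cN_i$. Thus $\cN_i$ is radical. Finally, $-h^2\in C$ for each entry $h$ of $\hat h_i$.

(ii) By (i), $\sqrt{\mathfrak a}\subseteq\cP$. The ring $\R[v]/\sqrt{\mathfrak a}$ is a finite product of copies of $\R$ and $\R(\sqrt{-1})$, and $p$ is a square in it.

(iii) Induction on $|\alpha|$, using $ab-u^2v^2=b(a-u^2)+u^2(b-v^2)$, gives
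\begin{equation}\label{ball}
\rho^{|\alpha|}-z_i^{2\alpha}\in\QM_{z_i}[\rho-\|z_i\|^2]_{2|\alpha|}.
\end{equation}
Hence $\frac12(\rho^{|\alpha|}+\rho^{|\beta|})\pm z_i^{\alpha+\beta}\in C_k$ for $|\alpha|,|\beta|\le k$. So $1$ is an interior point of $C_k$ in $V_k$. Take $k$ as in the definition of $p\in\cP$, and first let $\R=\re$. If $p+\eta\notin C_k$, then some nonzero $L\in C_k^*$ has $L(p+\eta)\le0$. Since $L(1)>0$, we get $L(p)<0$, a contradiction. For fixed $k$ and fixed degrees, the implication just proved is a first order statement about the coefficients. It therefore transfers to every $\R$.
\end{proof}

\section{A tight sparse hierarchy}\label{sc:kkt}

Let $\Lambda_i\coloneqq f_i-\mu_i^Th_i-\lambda_i^Tg_i$ be the Lagrangian of block $i$, where $\mu_i,\lambda_i$ are vectors of new variables. We also introduce scalars $s_1,\ldots,s_m$, where $s_i$ records the cost of the subtree $T_i$. Variables for intermediate results are a known way to create sparsity; see \cite{BHK}. The total cost $s_1$ plays a special role, and we call it $t$. With $\circ$ denoting the entrywise product, the \emph{lifted problem} is
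\begin{equation}\label{lift}
\boxed{
\begin{array}{cl}
\min & t\\
\st & h_i=0,\quad g_i\ge0,\quad \lambda_i\ge0,\quad \lambda_i\circ g_i=0,\\[2pt]
& e_{i,j}[\Lambda]=0\quad(j\in\Dt_i),\\[2pt]
& s_i-f_i-\sum_{l\in\ch(i)}s_l=0,\qquad i\in[m].
\end{array}}
\end{equation}
We regard it as a sparse system with the blocks
\begin{equation}\label{blocks}
z_i\coloneqq\big(x_{\Dt_i},\ \mu_i,\ \lambda_i,\ (\nu_l,s_l)_{l\in\{i\}\cup\ch(i)},\ t\big).
\end{equation}
Note that $t$ is placed in \emph{every} block, although it occurs in the constraints of the root only. These blocks satisfy the RIP with the same tree. After the normalization of Subsection~\ref{ssc:tree}, each has at most $w+1+3(w+1)+1=4w+5$ variables.

By Lemma~\ref{lm:split}, every KKT triple $(x,\mu,\lambda)$ of \eqref{pop} extends uniquely to a feasible point of \eqref{lift}, and there $t=f(x)$. Let $\hat f_k^{sos}\le\hat f_k^{mom}$ be the values of the relaxations \eqref{relax} for \eqref{lift}. Summing the last constraints gives
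\begin{equation}\label{tf}
t-f=\sum_{i=1}^m\Big(s_i-f_i-\sum_{l\in\ch(i)}s_l\Big).
\end{equation}
So $\hat f_k^{sos}\ge f_k^{spa}$ at every admissible order: the lifting never weakens the bound.

\begin{thm}\label{thm:main}
Suppose that some minimizer of \eqref{pop} is a KKT point, and that $f_k^{spa}\to f_{\min}$. The latter holds if each block of \eqref{pop} is archimedean.
\begin{enumerate}[(i)]
\item We have $\hat f_k^{mom}=f_{\min}$ for all large $k$.
\item Add the constraints $\rho-\|z_i\|^2\ge0$ to \eqref{lift}, where $\rho>0$ is large enough that the extension of one minimizing KKT triple satisfies them. Then $\hat f_k^{sos}=\hat f_k^{mom}=f_{\min}$ for all large $k$.
\end{enumerate}
\end{thm}

Part (i) needs no bound on the multipliers. The theorem rests on the following fact, which requires neither of its two hypotheses. It says that the sparse relaxation can prove, at a finite order, that the objective takes only finitely many values.

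\begin{thm}\label{thm:sard}
For every problem \eqref{pop}, the set $\cN$ of the sparse system \eqref{lift}--\eqref{blocks} contains a nonzero univariate polynomial $q(t)$.
\end{thm}

We prove Theorem~\ref{thm:sard} in Subsection~\ref{pf:sard}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Evaluation at the extension of a minimizing KKT triple shows that $\hat f_k^{mom}\le f_{\min}$ in both cases. We claim that $t-f_{\min}\in\cP$ for the system \eqref{lift}. This gives (i). Adding constraints only enlarges $\cP$, so it also gives (ii) by Lemma~\ref{lm:basic}(iii).

Take $q$ from Theorem~\ref{thm:sard}. Choose $\eps>0$ so that $q$ has no root in $[f_{\min}-\eps,f_{\min})$. Since $f_k^{spa}\to f_{\min}$, the polynomial $f-f_{\min}+\eps$ has a sparse certificate for \eqref{pop}. By \eqref{tf}, we get $t-f_{\min}+\eps\in C$. Because $t$ belongs to every block,
\begin{equation}\label{mult}
u(t)^2\,(t-f_{\min}+\eps)\in C\qquad\text{for all }u\in\re[t].
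\end{equation}
By interpolation, choose $u$ such that at each real root $\theta$ of $q$,
\[
u(\theta)^2=\frac{\theta-f_{\min}}{\theta-f_{\min}+\eps}\ \text{ if }\theta<f_{\min}-\eps,
\qquad u(\theta)=0\ \text{ if }\theta\ge f_{\min}.
\]
The polynomial $t-f_{\min}-u(t)^2(t-f_{\min}+\eps)$ is then nonnegative at all real roots of $q$. It lies in $\cP$ by Lemma~\ref{lm:basic}(ii), applied to the ideal $(q)$. Adding \eqref{mult} proves the claim.
\end{proof}

The KKT hypothesis holds for every objective if $K$ is nonempty and compact and the constraints are linear or satisfy a constraint qualification. When the multipliers have polynomial expressions in the other variables of their block, as in \cite{QT}, these may be substituted for $\mu_i,\lambda_i$ in \eqref{lift}. The proofs are unchanged. Thus the variables $s_i$ and $t$ are all that the CS-LME approach lacks for tightness.

\section{A complete sparse Positivstellensatz}\label{sc:psatz}

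We now drop every assumption except the RIP. The set $K$ may be singular, unbounded or empty, and $f_{\min}$ need not be attained. The construction combines a quadratic penalty, used for sparse problems in \cite{KKW}, with the perturbation by high powers used in \cite{HJ,JL}. The small parameter is treated as an infinitesimal, as is customary in real algebraic algorithms \cite{BPR}.

Let $d\ge1$ bound the degrees of all $f_i,h_i,g_i$, and put $D\coloneqq d+2$. Replace each inequality $g\ge0$ by the equation $g-y^2=0$, where $y$ is a new variable belonging only to that block. In this section and its proofs, we count these slack variables as part of $x$ and $x_{\Dt_i}$; the sets $S_i$ do not change. Let $\Phi_i$ be the sum of the squares of all equations of block $i$, and let $\Phi\coloneqq\sum_i\Phi_i$. Then $K$ is the projection of $\{\Phi=0\}$, and $\deg\Phi_i<2D$.

Let $\tau$ be one more variable. For positive integers $a,b$, define
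\begin{gather*}
G_i\coloneqq\tau^bf_i+\Phi_i+\tau^{a+b}\sum_{j\in\Dt_i\setminus S_i}x_j^{2D},\qquad G\coloneqq\sum_iG_i,\\
z_i\coloneqq\big(x_{\Dt_i},(\nu_l)_{l\in\{i\}\cup\ch(i)}\big),\qquad
\beta_i\coloneqq1-\tau^{2r}\|z_i\|^2,\qquad r\coloneqq2D(a+b).
\end{gather*}
Write $e_i[G]$ for the tuple $(e_{i,j}[G])_{j\in\Dt_i}$. A \emph{certificate of order $k$} for $\gamma\in\re$ consists of positive integers $a,b\le k$ and a polynomial $\psi\in\re[\tau]$ such that
\begin{equation}\label{cert}
\boxed{
\tau^{2k}\big(G-\gamma\tau^b+\tau^{b+1}\psi(\tau)\big)\in
\sum_{i=1}^m\Big(\Ideal_{\tau,z_i}\big[e_i[G]\big]_{4k}+\QM_{\tau,z_i}[\beta_i]_{4k}\Big).}
\end{equation}
After normalization, each block $(\tau,z_i)$ has at most $4w+2$ variables. Multiplication by $\tau^2$ turns a certificate of order $k$ into one of order $k+1$.

For fixed $a,b,k$, condition \eqref{cert} is linear in $\gamma$ and $\psi$, so maximizing $\gamma$ is a sparse semidefinite program. Let $f_k^{uni}$ be the largest of the $k^2$ optimal values, with $\sup\emptyset=-\infty$. By the \emph{format} of \eqref{pop} we mean the tree of blocks, the numbers of constraints in each block, and $d$.

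\begin{thm}\label{thm:psatz}
If $\gamma$ has a certificate of any order, then $f\ge\gamma$ on $K$. Conversely, there is an integer $k^*$, depending only on the format, such that $\gamma$ has a certificate of order $k^*$ whenever $f\ge\gamma$ on $K$.
\end{thm}

\begin{cor}\label{cor:psatz}
For every problem \eqref{pop}, we have $f_k^{uni}\le f_{\min}$ for all $k$, with equality for $k\ge k^*$. This includes the cases $f_{\min}=\pm\infty$. Moreover, $K=\emptyset$ if and only if, for the objective with all $f_i=0$, the value $\gamma=1$ has a certificate of order $k^*$.
\end{cor}

The corollary is immediate from the theorem. The main step toward the theorem is a sparse certificate modulo the gradient equations. It is valid over every real closed field, including nonarchimedean ones, where Putinar's theorem fails.

\begin{prop}\label{pr:grad}
Let $c,\rho\in\R$ be positive, and let
\[
F_i=F_i^0+c\sum_{j\in\Dt_i\setminus S_i}x_j^{2D},\qquad F_i^0\in\R[x_{\Dt_i}]_{2D-1}.
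\]
Consider the sparse system with blocks $z_i=(x_{\Dt_i},(\nu_l)_{l\in\{i\}\cup\ch(i)})$ and constraints $e_i[F]=0$, $\rho-\|z_i\|^2\ge0$. If $F\ge0$ on $\R^n$, then $F+\eta\in C$ for every $\eta>0$ in $\R$.
\end{prop}

Proposition~\ref{pr:grad} and Theorem~\ref{thm:psatz} are proved in Subsections~\ref{pf:grad} and \ref{pf:psatz}. We view Theorem~\ref{thm:psatz} as a completeness theorem and not as a numerical method. Without regularity assumptions, $f_{\min}$ is discontinuous in the coefficients, so exact programs for it must sometimes be ill-posed.

\section{The need for auxiliary variables}\label{sc:lower}

One might hope to obtain tightness more simply, by merging blocks until they have some size depending only on $w$. The next theorem rules this out.

\begin{thm}\label{thm:lower}
For each $n\ge2$, there are a polynomial $f=\sum_{j=1}^nf_j(x_j,y)$ and a box $B\subseteq\re^{n+1}$, described by one quadratic inequality for each variable, with the following properties. Let $f_{\min}$ be the minimum of $f$ on $B$.
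\begin{enumerate}[(i)]
\item The polynomial $f-f_{\min}$ lies in the quadratic module of $B$. In particular, the dense hierarchy is tight.
\item For every $k$ there is $\eps>0$ such that $f-f_{\min}+\eps$ is not a sum of polynomials of degree at most $2k$, each of which is nonnegative on $B$ and omits at least one of $x_1,\ldots,x_n$.
\end{enumerate}
\end{thm}

The proof is in Subsection~\ref{pf:lower}. By (ii), a sparse hierarchy in the original variables, of Putinar or Schm\"udgen type, can be tight for this problem only if one block contains all of $x_1,\ldots,x_n$. In contrast, Theorem~\ref{thm:main} gives a tight hierarchy with at most $13$ variables per block, for every $n$.

\section{Some examples}\label{sc:ex}

We begin with an illustration of Theorem~\ref{thm:sard}.

\begin{eg}
Let $\Dt_1=\{1,2\}$, $\Dt_2=\{2,3\}$, and
\[
f_1=x_1^2+(x_1x_2-1)^2,\qquad f_2=x_2^2x_3^2+(x_3-1)^2 .
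\]
This is the objective of \cite[Example~6.7]{NQTZ}, where the sparse hierarchy is shown not to be tight. Here $f_{\min}=1$, and we omit the box constraints for brevity. With $\delta\coloneqq1+x_2^2$,
\[
\delta f_1-1=\tfrac14(\partial_1f_1)^2,\qquad \delta f_2-x_2^2=\tfrac14(\partial_3f_2)^2 .
\]
The equations of block $2$ in \eqref{lift} give $\delta s_2-x_2^2\in\cN_2$. This polynomial involves only shared variables, so it lies in $\cN_1$. With $t=f_1+s_2$ we obtain $\delta(t-1)\in\cN_1$. Hence $-(t-1)^2=x_2^2(t-1)^2-\delta(t-1)^2\in\cP$, and we may take $q=t-1$.
\end{eg}

\begin{eg}\label{ex:t}
The variable $t$ must be shared. With the same $\Dt_1,\Dt_2$, consider
\[
\left\{\begin{array}{cl}
\min & -x_1\\
\st & x_1^2-x_1=0,\quad x_2-2x_1\ge0,\quad 3-x_2\ge0\qquad(\text{block }1),\\
& x_2-x_3=0,\quad x_3(1-x_3)\ge0\qquad(\text{block }2).
\end{array}\right.
\]
Both blocks are archimedean, their constraints are nonsingular in the sense of \cite{QT}, and $f_{\min}=0$ is attained at KKT points. Remove $t$ from block $2$ of \eqref{blocks}, and suppose that $t+\eps=q_1+q_2$ is a certificate, with $q_i$ the part from block $i$. Then $q_2=t+\eps-q_1$ depends only on the common variables $(x_2,\nu_2,s_2)$. Put $p(u)\coloneqq q_2(u,0,0)$.

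Set $\nu_2$, $s_2$, $\mu_2$ and all $\lambda_i$ to zero. The constraints of block $2$ hold at $x_2=x_3=u$ for $u\in[0,1]$. Those of block $1$ hold at $(x_1,x_2,\mu_1,t)=(0,u,1,0)$ and at $(1,2,-1,-1)$. Therefore
\[
0\le p\le\eps\ \text{ on }[0,1],\qquad p(2)\le\eps-1 .
\]
For bounded degree, this is impossible when $\eps$ is small. So the SOS relaxation is not tight at any order. The same points, with $s_2$ and $t$ omitted, show that the CS-LME relaxation of \cite{QT} is not tight either.
\end{eg}

The last two examples answer the questions of \cite{NQTZ} mentioned in the introduction.

\begin{eg}\label{ex:finite}
Let $\Dt_1=\{1,2,3\}$ and $\Dt_2=\{2,3,4\}$. Minimize $f=-x_2-x_3$ subject to $2-\|x_{\Dt_i}\|^2\ge0$ for $i=1,2$, and
\[
\begin{array}{ll}
x_1^2-x_1=0,\quad -x_1x_2-(1-x_1)x_3\ge0 &(\text{block }1),\\[2pt]
x_4=0,\quad 2x_2-x_3\ge0,\quad 2x_3-x_2\ge0 &(\text{block }2).
\end{array}
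\]
Near the origin of the $(x_2,x_3)$-plane, block $1$ projects onto the complement $A$ of the open positive quadrant. Block $2$ projects onto a closed sector $A'$, which meets $A$ only at the origin. Thus $K$ consists of two points and $f_{\min}=0$.

Suppose the Schm\"udgen type sparse SOS relaxation of order $k$ is tight. For each $\eps>0$, the part of a certificate for $f+\eps$ that comes from block $1$ is a polynomial $p_\eps\in\re[x_2,x_3]_{2k}$. On the unit disc, it satisfies $p_\eps\ge0$ on $A$ and $p_\eps\le\eps-x_2-x_3$ on $A'$. Divide by $1+\|p_\eps\|$, for any norm, and let $\eps\to0$ along a subsequence. We obtain $p$ and $c\ge0$ with $\|p\|+c=1$, such that $p\ge0$ on $A$ and $p\le-c(x_2+x_3)$ on $A'$ near the origin. In particular $p\neq0$.

The lowest homogeneous part $p_0\neq0$ of $p$ is nonnegative on $A$ and nonpositive on $A'$. Since $A$ contains two opposite quadrants, $p_0$ has even degree. Since $-A'\subseteq A$, it follows that $p_0$ vanishes on $A'$, a contradiction. By Lemma~\ref{lm:basic}(iii), the moment relaxations are not tight either.
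\end{eg}

\begin{eg}\label{ex:empty}
Let $\Dt_1=\{1,2\}$, $\Dt_2=\{2,3\}$, $h_1=x_1x_2-1$ and $h_2=x_2$. Then $K=\emptyset$. A sparse certificate in the original variables would give $-1=q_1+q_2$, with $q_i\in\re[x_{\Dt_i}]$ nonnegative on $\{h_i=0\}$. Both $q_i$ would depend only on $x_2$. Then $q_2(0)\ge0$, and $q_1(x_2)\ge0$ for all $x_2\neq0$. By continuity $q_1(0)\ge0$, which is a contradiction.
\end{eg}

\section{Deferred proofs}\label{sc:proofs}

\subsection{Proof of Theorem~\ref{thm:sard}}\label{pf:sard}

For a prime ideal $\fp$, let $\kappa(\fp)$ be its residue field. For an $\re$-algebra $A$, let $\Omega_A$ be its module of K\"ahler differentials over $\re$. If $E\subseteq E'$ are fields containing $\re$, then
\begin{equation}\label{inj}
\Omega_E\to\Omega_{E'}\quad\text{is injective},
\end{equation}
because derivations extend in characteristic zero.

Elimination replaces a projection by its Zariski closure, and this may add points. The following lemma controls those points. It is a form of the known fact that subvarieties of isotropic varieties are isotropic; compare \cite[Chapter~1]{CG}.

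\begin{lem}\label{lm:iso}
Let $A$ be a finitely generated $\re$-algebra, let $\omega\in\Omega_A$, and let $\fp\subseteq\fq$ be prime ideals. If $\omega$ vanishes in $\Omega_{\kappa(\fp)}$, then it vanishes in $\Omega_{\kappa(\fq)}$.
\end{lem}
\begin{proof}
By passing along a saturated chain of primes, we may assume that $A$ is a domain, $\fp=0$, and $\fq$ has height one. Let $A'$ be the normalization of $A$, and let $\fq'$ be a prime of $A'$ over $\fq$. Then $O\coloneqq A'_{\fq'}$ is a discrete valuation ring. It is a regular localization of a finitely generated algebra over a field of characteristic zero, so $\Omega_O$ is free. Hence $\Omega_O$ embeds in $\Omega_{\kappa(\fp)}$, and $\omega$ vanishes in $\Omega_O$. It then vanishes in $\Omega_{\kappa(\fq')}$, and by \eqref{inj} in $\Omega_{\kappa(\fq)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sard}]
Put $v_i\coloneqq(x_{S_i},\nu_i,s_i)$. These variables belong to $z_i$ and, for $i\ge2$, to $z_{\pi(i)}$. We define ideals starting from the leaves. Let $\mathfrak b_i\subseteq\re[z_i]$ be generated by the equations of block $i$ in \eqref{lift} and by the ideals $\mathfrak e_l$ with $l\in\ch(i)$. Let
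\[
\mathfrak e_i\coloneqq\mathfrak b_i\cap\re[v_i].
\]
Lemma~\ref{lm:basic}(i) and induction give $\mathfrak e_i\subseteq\mathfrak b_i\subseteq\cN_i$. Since $v_1=(t)$, it remains to show that $\mathfrak e_1\neq0$.

Consider the differential forms
\[
\omega_i\coloneqq ds_i-\sum_{j\in S_i}\nu_{i,j}\,dx_j\ \in\Omega_{\re[v_i]}.
\]
We claim that $\omega_i$ vanishes in $\Omega_{\kappa(\fp)}$ for every prime $\fp\supseteq\mathfrak e_i$ of $\re[v_i]$. Assume this for the children of $i$.

Let $\fP\supseteq\mathfrak b_i$ be a prime of $\re[z_i]$, and compute in $\Omega_{\kappa(\fP)}$. For each $l\in\ch(i)$, the prime $\fP\cap\re[v_l]$ contains $\mathfrak e_l$, so $\omega_l=0$. Each entry $h$ of $h_i$ is zero in $\kappa(\fP)$, so $dh=0$. For an entry $g$ of $g_i$ with multiplier $\lambda$, we have $\lambda g=0$ in the field $\kappa(\fP)$. Thus $\lambda=0$ or $g=0$, and in both cases $\lambda\,dg=0$. Using $e_{i,j}[\Lambda]=0$, we get
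\[
df_i=\sum_{j\in\Dt_i}\partial_j\Lambda_i\,dx_j
=\sum_{j\in S_i}\nu_{i,j}\,dx_j-\sum_{l\in\ch(i)}\sum_{j\in S_l}\nu_{l,j}\,dx_j .
\]
Also $ds_i=df_i+\sum_{l\in\ch(i)}ds_l$. Therefore
\begin{equation}\label{omega}
\omega_i=\sum_{l\in\ch(i)}\omega_l=0\quad\text{in }\Omega_{\kappa(\fP)}.
\end{equation}

Now let $\fp\supseteq\mathfrak e_i$ be a prime of $\re[v_i]$, and let $\fp_0\subseteq\fp$ be a minimal prime over $\mathfrak e_i$. The map $\re[v_i]/\mathfrak e_i\to\re[z_i]/\mathfrak b_i$ is injective, and under an injective ring map every minimal prime is the contraction of a prime. So $\fp_0=\fP\cap\re[v_i]$ for some prime $\fP\supseteq\mathfrak b_i$. By \eqref{omega} and \eqref{inj}, $\omega_i$ vanishes in $\Omega_{\kappa(\fp_0)}$. By Lemma~\ref{lm:iso}, it vanishes in $\Omega_{\kappa(\fp)}$. This proves the claim.

At the root, $\omega_1=dt$. If $\mathfrak e_1=0$, the claim with $\fp=0$ would give $dt=0$ in $\Omega_{\re(t)}$, which is false.
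\end{proof}

\subsection{Proof of Proposition~\ref{pr:grad}}\label{pf:grad}

\begin{proof}
We first confine every variable to a finite set, by one pass up the tree and one pass down. We then apply dynamic programming, as is done for finite constraint sets in \cite[Theorem~4.6]{NQTZ}.

\emph{The upward pass.} Let $X_i$ be the zero set, over $\R(\sqrt{-1})$, of the equations $e_l[F]$ with $l\in T_i$, in the variables of these blocks. For $j\in\Dt_{T_i}\setminus S_i$,
\[
\partial_jF_{T_i}=2Dc\,x_j^{2D-1}+(\text{terms of degree at most }2D-2).
\]
By Lemma~\ref{lm:split}, the coordinate ring of $X_i$ is therefore a finite module over $\R[x_{S_i}]$. Indeed, the variables $\nu_l$ can be eliminated, and the monomials in the $x_j$, $j\in\Dt_{T_i}\setminus S_i$, with all exponents below $2D-1$ are generators.

Let $Z_i$ and $Y_i$ be the projections of $X_i$ to the coordinates $z_i$ and $(x_{S_i},\nu_i)$, respectively. Both projections are finite morphisms. So $Z_i$ and $Y_i$ are the zero sets of their vanishing ideals $I(Z_i)$ and $I(Y_i)$, taken with coefficients in $\R$. By \eqref{tree}, the blocks in $T_l$ share only $(x_{S_l},\nu_l)$ with the remaining blocks. Hence
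\[
Z_i=\{z_i:\ e_i[F]=0,\ \ (x_{S_l},\nu_l)\in Y_l\text{ for all }l\in\ch(i)\}.
\]
Suppose $I(Y_l)\subseteq\cN$ for all $l\in\ch(i)$. Then the ideal generated by $e_i[F]$ and these $I(Y_l)$ lies in $\cN_i$, and its zero set is $Z_i$. Since $\cN_i$ is radical, the Nullstellensatz gives $I(Z_i)\subseteq\cN_i$, and thus $I(Y_i)\subseteq\cN$. By induction, $I(Z_i)\subseteq\cN_i$ for all $i$. It follows that $\R[z_i]/\cN_i$ is a finite module over $\R[x_{S_i}]$.

\emph{The downward pass.} Since $S_1=\emptyset$, the algebra $\R[z_1]/\cN_1$ has finite dimension. Suppose $\R[z_{\pi(i)}]/\cN_{\pi(i)}$ has finite dimension. Then for each $j\in S_i$, some nonzero polynomial in $x_j$ lies in $\cN_{\pi(i)}$, and hence in $\cN_i$. So $\R[z_i]/\cN_i$ has finite dimension too. We conclude that for every $j\in[n]$ there is a nonzero univariate polynomial $\chi_j(x_j)\in\cN$.

\emph{Dynamic programming.} Let $A\subseteq\R$ be a nonempty finite set containing the roots in $\R$ of all $\chi_j$. By interpolation, choose $p_i\in\R[x_{S_i}]$ with
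\[
p_i(u)=\min\{F_{T_i}(x):x\in A^n,\ x_{S_i}=u\}\qquad(u\in A^{S_i}).
\]
Once $x_{\Dt_i}$ is fixed, the subtrees of the children of $i$ can be minimized independently, by \eqref{tree}. Hence
\[
F_i+\sum_{l\in\ch(i)}p_l-p_i\ \ge0\quad\text{on }A^{\Dt_i}.
\]
This polynomial lies in $\cP$ by Lemma~\ref{lm:basic}(ii), applied to the ideal $(\chi_j:j\in\Dt_i)$. Summing over $i$ gives $F-p_1\in\cP$, where $p_1=\min_{A^n}F\ge0$ is a constant. So $F\in\cP$, and Lemma~\ref{lm:basic}(iii) finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:psatz}}\label{pf:psatz}

\begin{proof}
\emph{Step 1: certificates are valid.} Suppose \eqref{cert} holds. For $0<\tau<1$, the polynomial $G(\tau,\cdot)$ is coercive. Let $x(\tau)$ be a global minimizer, and put $\nu_{l,j}(\tau)\coloneqq\partial_jG_{T_l}(\tau,x(\tau))$ for $j\in S_l$. All $e_i[G]$ vanish at this point, by Lemma~\ref{lm:split}.

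Let $M\coloneqq\max_j|x_j(\tau)|$. Stationarity in a coordinate attaining this maximum gives $\tau^{a+b}M^{2D-1}\le c_0(1+M)^{2D-2}$, with $c_0$ independent of $\tau$. So $M=O(\tau^{-(a+b)})$. For $j\in S_l$, the polynomial $\partial_jG_{T_l}$ has degree at most $2D-2$ in $x$, with bounded coefficients. Hence $\|z_i(\tau)\|=O(\tau^{-(2D-2)(a+b)})$, and all $\beta_i$ are nonnegative at our point when $\tau$ is small.

For small $\tau$ and any $\xi$ with $\Phi(\xi)=0$, evaluating \eqref{cert} now gives
\[
\tau^bf(\xi)+\tau^{a+b}\sum_j\xi_j^{2D}=G(\tau,\xi)\ge G(\tau,x(\tau))\ge\gamma\tau^b-\tau^{b+1}\psi(\tau).
\]
Divide by $\tau^b$ and let $\tau\to0$ to obtain $f(\xi)\ge\gamma$.

\emph{Step 2: a representation with Laurent series.} In Steps 2 and 3, the coefficients of \eqref{pop} and $\gamma$ lie in an arbitrary real closed field $\F$. We assume that $f\ge\gamma$ on $\{\Phi=0\}\subseteq\F^n$, and construct a certificate of some order over $\F$.

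Let $\R\coloneqq\bigcup_{a\ge1}\F((\eps^{1/a}))$ be the real closed field of Puiseux series in a positive infinitesimal $\eps$. By transfer, $f\ge\gamma$ on $\{\Phi=0\}\subseteq\R^n$. Put
\[
H\coloneqq f-\gamma+\eps+\eps\sum_jx_j^{2D}.
\]
The semialgebraic set $\{H\le0\}\subseteq\R^n$ is closed, bounded and disjoint from $\{\Phi=0\}$. If it is nonempty, then on it $H$ is bounded below and $\Phi$ has a positive minimum \cite[Section~2.5]{BCR}. Every element of $\R$ is smaller than some power of $\eps^{-1}$. So there is an integer $N\ge1$ with
\[
F\coloneqq\eps^NH+\Phi\ \ge0\quad\text{on }\R^n .
\]
Apply Proposition~\ref{pr:grad} with $c=\eta=\eps^{N+1}$ and $\rho=\eps^{-4D(N+1)}$. The resulting representation involves finitely many coefficients, so they all lie in $\F((\eps^{1/a}))$ for some $a$. Put $\tau\coloneqq\eps^{1/a}$ and $b\coloneqq aN$. Then $e_i[F]=e_i[G]$ and $\rho-\|z_i\|^2=\tau^{-2r}\beta_i$. We obtain
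\begin{equation}\label{series}
G-\gamma\tau^b+2\tau^{a+b}=\sum_i\Big(\sum_\ell u_{i\ell}^2+\beta_i\sum_\ell v_{i\ell}^2+\sum_j\phi_{ij}\,e_{i,j}[G]\Big),
\end{equation}
with $u_{i\ell},v_{i\ell},\phi_{ij}\in\F((\tau))[z_i]$.

\emph{Step 3: truncation.} Let $\mathcal C$ be the cone of all expressions like the right side of \eqref{series}, but with coefficients in $\F[\tau,\tau^{-1}]$. Cut off every series in $u_{i\ell},v_{i\ell},\phi_{ij}$ at $\tau^M$. This gives
\begin{equation}\label{trunc}
G-\gamma\tau^b+2\tau^{a+b}+\sum_\alpha E_\alpha(\tau)z^\alpha\in\mathcal C .
\end{equation}
Here $z^\alpha$ runs over a finite set of monomials, independent of $M$, each involving a single block. The $E_\alpha$ are Laurent polynomials whose orders at $\tau=0$ tend to infinity with $M$. For any integer $p$, the identity
\begin{multline*}
-E_\alpha z^\alpha+\tfrac12\big(\tau^{-2p}E_\alpha^2+\tau^{2p-2r|\alpha|}\big)\\
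=\tfrac12\big(\tau^{-p}E_\alpha-\tau^pz^\alpha\big)^2+\tfrac12\tau^{2p}\big(\tau^{-2r|\alpha|}-z^{2\alpha}\big)
\end{multline*}
has its right side in $\mathcal C$, by the induction used for \eqref{ball}. Choose $p$ with $2p-2r|\alpha|>b$ for all $\alpha$. Then choose $M$ so that every $\tau^{-2p}E_\alpha^2$ has order greater than $b$. Adding these identities to \eqref{trunc} gives
\[
G-\gamma\tau^b+\tau^{b+1}\psi(\tau)\in\mathcal C\qquad\text{for some }\psi\in\F[\tau].
\]
For large $k$, multiplication by $\tau^{2k}$ clears all denominators and leaves terms of degree at most $4k$. This is \eqref{cert}.

\emph{Step 4: uniformity.} Fix the format. Let $\Theta_k$ be the statement that $f\ge\gamma$ on $K$ but $\gamma$ has no certificate of order $k$. It is a first order formula in the language of ordered fields, whose free variables are $\gamma$ and the coefficients of \eqref{pop}. Moreover, $\Theta_{k+1}$ implies $\Theta_k$. Suppose every $\Theta_k$ is satisfiable over $\re$. By the compactness theorem of first order logic, there are a real closed field $\F$ and values in $\F$ that satisfy all $\Theta_k$ at once. This contradicts Steps 2 and 3. Hence some $\Theta_{k^*}$ is unsatisfiable over $\re$.
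\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{pf:lower}

We use two published results. A polynomial $P$ of degree $n$ is \emph{Morse} if $P'$ has $n-1$ distinct complex roots, at which $P$ takes distinct values. By a theorem of Hilbert, the Galois group of $P(X)-y$ over $\mathbb C(y)$ is then the full symmetric group \cite[Section~4.4]{Serre}. By a theorem of Scherer and Hol \cite{SH}, if the quadratic module of $g_1,\ldots,g_s$ is archimedean, then every symmetric polynomial matrix that is positive definite on $\{g\ge0\}$ equals $\Sigma_0+\sum_lg_l\Sigma_l$ for some SOS matrices $\Sigma_l$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Morse polynomials are dense among real monic polynomials of degree $n$. So we can choose a monic Morse polynomial $P$ with $n$ distinct real roots and, after a translation, with root sum zero. For small $y$, the roots $\theta_1(y),\ldots,\theta_n(y)$ of $P(X)-y$ are real and analytic in $y$, and they sum to zero. Choose pairwise disjoint compact intervals $J_j$ with $\theta_j(0)$ in the interior of $J_j$. Let $B\coloneqq J_1\times\cdots\times J_n\times[-1,1]$, let $Q'=P$, and put
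\[
W\coloneqq\sum_{j=1}^n\big(Q(x_j)-x_jy\big),\qquad
f\coloneqq W+M\sum_{j=1}^n\big(P(x_j)-y\big)^2,
\]
where $M>0$ is chosen below. The function $w_j(y)\coloneqq Q(\theta_j(y))-y\theta_j(y)$ has derivative $-\theta_j(y)$. So $w_j$ is not constant, while $\sum_jw_j$ is a constant $c$.

(i) Define $\zeta=(\zeta_0,\ldots,\zeta_{n-1})$, a vector of polynomials in $(x,y)$, by
\[
P(X)-y-\prod_{j=1}^n(X-x_j)=\sum_{l=0}^{n-1}\zeta_lX^l .
\]
Setting $X=x_j$ shows that $(P(x_j)-y)_{j}=V\zeta$, where $V$ is the Vandermonde matrix of $x$. Since $W$ is symmetric in $x$, we have $W=\widetilde W(\zeta,y)$ for a polynomial $\widetilde W$. For small $y$, at $x=\theta(y)$ we have $\zeta=0$, $W=c$ and $\nabla_xW=0$. The map $x\mapsto\zeta$ is a local diffeomorphism there, as the roots are distinct. Hence $\widetilde W(0,y)=c$ and $\nabla_\zeta\widetilde W(0,y)=0$ for small $y$, and so identically. By Taylor expansion, $W-c=\zeta^TA\zeta$ for a symmetric polynomial matrix $A(x,y)$. Thus
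\[
f-c=\zeta^T\big(A+MV^TV\big)\zeta .
\]
The matrix $V$ is invertible on $B$, because the intervals are disjoint. Fix $M$ so large that $A+MV^TV$ is positive definite on $B$. Then $f_{\min}=c$, and it is attained at $(\theta(y),y)$ for all small $y$. The theorem of Scherer and Hol gives (i).

(ii) Suppose that for some $k$ such sums exist for every $\eps>0$. After grouping terms,
\[
f-c+\eps=\sum_{j=1}^nq_{j,\eps},
\]
where $q_{j,\eps}$ omits $x_j$, has degree at most $2k$, and is nonnegative on $B$. These polynomials are uniformly bounded on $B$ for $\eps\le1$, and $B$ has interior points. A subsequence therefore converges as $\eps\to0$, and we get $f-c=\sum_jq_j$, where $q_j$ omits $x_j$ and is nonnegative on $B$.

Each $q_j$ vanishes at $(\theta(y),y)$ for small $y$. This is an identity in the splitting field $E\coloneqq\mathbb C(y)(\theta_1,\ldots,\theta_n)$. By Hilbert's theorem,
\begin{equation}\label{conj}
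q_j(\theta_{\sigma(1)},\ldots,\theta_{\sigma(n)},y)=0\quad\text{for every permutation }\sigma .
\end{equation}

We now borrow the standard pseudo-distribution for placing $n$ pigeons in $n-1$ holes. Suppose $q$ involves only $y$ and $x_I$, where $|I|\le n-1$. Let $\mathbb E[q]\in E$ be the average of $q\big((\theta_{\sigma(i)})_{i\in I},y\big)$ over all injections $\sigma:I\to[n-1]$. The restriction of a uniformly random injection is uniformly random, so this value does not depend on the choice of $I$. Hence $\mathbb E$ extends to a linear map on the span of the monomials that omit some $x_j$.

Every injection extends to a permutation of $[n]$. So \eqref{conj} gives $\mathbb E[q_j]=0$ for all $j$, and therefore $\mathbb E[f]=c$. On the other hand, the definition of $f$ gives
\[
\mathbb E[f]=\frac n{n-1}\sum_{j=1}^{n-1}w_j=\frac n{n-1}\,(c-w_n).
\]
Thus $w_n=c/n$ is constant, a contradiction.
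\end{proof}

\section{Conclusions and discussions}\label{sc:con}

Under the RIP, sparsity is no obstacle to tightness, provided the blocks may exchange a little more than the shared variables. It suffices to exchange a gradient, a partial cost and the total cost when a minimizer is a KKT point and the original hierarchy converges. With an infinitesimal parameter, every valid bound has a sparse certificate. In both cases the blocks have $O(w)$ variables, while without auxiliary variables no bound in terms of $w$ is possible.

Our results bound the number of variables in a block. They do not show that the relaxation order is small. An order polynomial in $n$ is not to be expected in general, since box-constrained quadratic programming is strongly NP-hard at treewidth two \cite{DPK}. We leave the following problems open.
\begin{itemize}
\item Our proof gives no explicit value of $k^*$ in Theorem~\ref{thm:psatz}. Can it be taken singly exponential in the size of the problem?
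\item If \eqref{pop} has finitely many minimizers, can they always be extracted from the moment relaxations of \eqref{lift} by a flat truncation test?
\item Is there an explicit, always tight reformulation with only $w+O(1)$ variables per block?
\end{itemize}

\end{document}
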